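\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
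\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Thick sandwich uniqueness for open sets of closed vacuum universes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Wheeler's thick sandwich conjecture asserts that two Riemannian 3-metrics determine a unique spacetime between them. We prove that its uniqueness part holds locally, with a Lipschitz estimate, on nonempty open sets of $(3+1)$-dimensional vacuum spacetimes with Cauchy surface $S^3$. No symmetry or analyticity is assumed. For positive cosmological constant the two Cauchy surfaces are disjoint, and these open sets accumulate at every pair of round slices of de Sitter space. For an arbitrary cosmological constant we obtain such sets with intersecting Cauchy surfaces. On the same sets the existence part fails: the pairs of metrics which occur are nowhere dense. The surfaces are chosen so that every light ray reflected back and forth between them has unbounded frequency.
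\end{abstract}

\section{Introduction}

By analogy with the two-point problem of mechanics, Wheeler proposed that the metrics on two Cauchy surfaces can be given freely, and that they determine the spacetime in between, including the time elapsed \cite{BSW}. This is the \emph{thick sandwich conjecture}. Its infinitesimal version, in which one prescribes a metric and its time derivative, is the thin sandwich conjecture. After a uniqueness result of Belasco and Ohanian \cite{BO}, Bartnik and Fodor \cite{BF} proved that the thin problem is locally uniquely solvable on an open set of data. Giulini \cite{Gi} extended their theorem to dynamical matter.

The known evidence on the thick problem is negative. The analogous statement for Maxwell's equations is false, because there are standing waves of arbitrarily high frequency whose potentials vanish at two given times \cite{BF}, \cite[Section 4.2]{BI}. In spherical symmetry, \'O Murchadha and Roszkowski \cite{OR} showed that a pair of 3-geometries can be embedded in Schwarzschild spacetimes of all large masses. To our knowledge, uniqueness has not been proved on any open set of $(3+1)$-dimensional spacetimes. In the terminology of Section \ref{ideas}, we prove the following. Throughout the paper $s\geq5$ is a fixed integer.

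\begin{theorem}[\textbf{Main Theorem 1}]\label{main1}
Let $\La>0$. Every neighborhood of a round de Sitter sandwich contains a nonempty open set $\cU$ of vacuum sandwiches with disjoint faces such that:
\begin{itemize}
\item[(i)] two sandwiches in $\cU$ with the same induced metrics $(\ga_0,\ga_1)$ are isometric;
\item[(ii)] there is a constant $C$ such that the second fundamental forms of any two sandwiches in $\cU$ satisfy
\[
\sum_{i=0,1}\|K_i'-K_i\|_{H^s}\leq C\sum_{i=0,1}\|\ga_i'-\ga_i\|_{H^{s+2}};
\]
\item[(iii)] the pairs $(\ga_0,\ga_1)$ induced by sandwiches in $\cU$ are nowhere dense in the space of pairs of smooth metrics.
\end{itemize}
\end{theorem}

Bartnik and Fodor suggested in the discussion section of \cite{BF} that some restricted form of the thick conjecture might be true. If the restriction is modeled on their own theorem, the question is:
\begin{itemize}
\item[\textbf{(Q):}] \emph{Is there an open set of spacetimes within which the metrics on two disjoint Cauchy surfaces determine the spacetime, and can the two metrics then be varied freely?}
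\end{itemize}
Theorem \ref{main1} answers the first part affirmatively for $\La>0$, and it answers the second part negatively on the sets constructed. The main difficulty is to exclude high frequency standing waves by a condition which survives every small perturbation of the spacetime. An irrationality condition on the thickness does not survive. We start instead from a resonant thickness, and use the resonance to blueshift all light rays.

\subsection{Background from general relativity}

Let $\Si$ be a closed connected oriented 3-manifold, $I$ a compact interval with coordinate $t$, and $V=I\times\Si$. Fix $\La\in\R$. A \emph{vacuum metric} is a smooth Lorentzian metric $g$ on $V$ with $dt$ timelike and
\begin{equation}\label{EVE}
\Ric_g=\La g .
\end{equation}
The interior of $V$ is then globally hyperbolic, and every closed connected spacelike hypersurface in it is a Cauchy surface \cite{BILY}. On such a surface let $n$ be the future unit normal, $\ga$ the induced metric, $D$ its connection, and $K=g(\nabla n,\cdot)$ the second fundamental form. They satisfy the constraint equations
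\begin{equation}\label{VCE}
R_\ga-|K|^2+(\tr K)^2=2\La,\qquad \dv K-d\tr K=0 .
\end{equation}
We will use the condition of Bartnik and Fodor, which in vacuum reads
\begin{equation}\label{BFc}
R_\ga<2\La,\quad\text{or equivalently}\quad |K|^2<(\tr K)^2 .
\end{equation}
For $\La>0$, $\Si=S^3$ and $I\subset(-\pi/2,\pi/2)$, the de Sitter metric is
\begin{equation}\label{dS}
g_{dS}=\frac{3}{\La\cos^2t}\,(-dt^2+g_{S^3}).
\end{equation}
Its slices are umbilic with $R_\ga=2\La\cos^2t$, so they satisfy \eqref{BFc} when $t\neq0$.

\subsection{Ideas and main results}\label{ideas}

\begin{definition}
A \emph{(vacuum) sandwich} is a triple $\cS=(g,\iota_0,\iota_1)$, where $g$ is a vacuum metric and $\iota_0,\iota_1$ are spacelike embeddings of $\Si$ in the interior of $V$. Its \emph{faces} are $\Si_i=\iota_i(\Si)$, and $(\ga_i,K_i)$ are their fundamental forms, pulled back to $\Si$. The space of sandwiches carries the $C^\infty$ topology.

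Two sandwiches $\cS',\cS$ are \emph{isometric} if there is a time orientation preserving isometry $\psi$, with $\psi\circ\iota_i'=\iota_i$, between open sets containing the respective faces and the regions between them. A \emph{round de Sitter sandwich} consists of $g_{dS}$ and two slices $t=t_0$, $t=t_1$ with $t_0<t_1$.
\end{definition}

Let $\cN$ be the space of inextendible, future directed, affinely parametrized null geodesics, modulo translations of the parameter. The group $\R_+$ acts on $\cN$ by scaling the velocity. A spacelike Cauchy surface identifies $\cN$ with its cotangent bundle minus the zero section: $(x,\xi)$ stands for the geodesic through $x$ with velocity $|\xi|n+\xi$. Let $r_i:\cN\to\cN$ be the \emph{reflection} given by $(x,\xi)\mapsto(x,-\xi)$ on $\Si_i$.

\begin{definition}\label{escape}
An \emph{escape function} for $\cS$ is a smooth function $H:\cN\to\R$, homogeneous of degree one, with $H\circ r_1>H\circ r_0$ everywhere.
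\end{definition}

An escape function prevents a ray which is reflected alternately at the two faces from keeping a bounded frequency. It therefore prevents standing waves from concentrating on such rays. This leads to a criterion which is valid for every $\Si$ and $\La$.

\begin{theorem}[\textbf{Main Theorem 2}]\label{main2}
Let $\cS$ be a sandwich which has an escape function and whose faces satisfy \eqref{BFc}. Assume that $g$ has no nonzero Killing field. Let $\cS_a$ be obtained by moving $\Si_0$ to the past and $\Si_1$ to the future, along normal geodesics, by the signed distance $a$. Then for every sufficiently small $a\neq0$, the sandwich $\cS_a$ has an open neighborhood $\cU$ with properties (i), (ii) and (iii) of Theorem \ref{main1}.
\end{theorem}

If the faces may cross, the criterion applies without any closeness to de Sitter space.

\begin{theorem}\label{crossing}
Let $\Si=S^3$ and $\La\in\R$. Let $g$ be a vacuum metric without nonzero Killing fields, and $\iota$ a spacelike embedding satisfying \eqref{BFc}. Every neighborhood of $(g,\iota,\iota)$ contains a sandwich with metric $g$ which has an open neighborhood with properties (i), (ii) and (iii). Such pairs $(g,\iota)$ exist for every $\La$, including $\La=0$.
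\end{theorem}

\begin{remark}
As in \cite{BF}, the statements are local in the space of solutions. We do not exclude that a sandwich outside $\cU$ induces a given pair of metrics. We also leave open whether disjoint faces are possible when $\La=0$, or when $\Si$ is arbitrary.
\end{remark}

\begin{remark}
The reflection map goes back to John's work \cite{Jo} on the Dirichlet problem for the $(1+1)$-dimensional wave equation. Morse--Smale dynamics and escape functions play a related role for internal waves \cite{CS}, \cite{DWZ}, and Maspero \cite{Ma} uses positive commutators for resonant averages to drive energy to high frequencies. The positive bracket in Proposition \ref{resonance} is the one behind Giroux's construction of open books from holomorphic sections \cite{Gx}. Our contradiction argument with defect measures is of the kind used by Lebeau \cite{Le}, and the passage to the nonlinear problem by interpolation follows Stefanov and Uhlmann \cite{SU}. We put the spacetime in wave gauge and treat the position of the second surface as a further unknown, as Zhou \cite{Zh} does for maximal slices. The sign of the DeWitt form is used as in \cite{BO}, \cite{BF}, \cite{Gi}. For the Dirichlet problem with a timelike boundary, under an analogue of \eqref{BFc}, see An and Anderson \cite{AA}.
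\end{remark}

\noindent\textbf{Proof of Theorems \ref{main1} and \ref{crossing}.}
Given a round de Sitter sandwich, move its faces slightly so that $t_0,t_1\neq0$ and $t_1-t_0\in\pi\mathbb Q$. By Proposition \ref{resonance}, a further small displacement of the faces produces an escape function. By Lemma \ref{noKilling}, a small change of the metric removes all Killing fields. Disjointness, condition \eqref{BFc} and the existence of an escape function are open conditions (Lemma \ref{basic}). So Theorem \ref{main2} gives Theorem \ref{main1}. Likewise, Theorem \ref{crossing} follows from Proposition \ref{cross}, Theorem \ref{main2} and Lemma \ref{noKilling}. \hfill$\Box$

\medskip
Section \ref{prelim} collects facts on defect measures, hypersurfaces and waves. Escape functions are constructed in Section \ref{rays}. Section \ref{pert} contains the linear estimate, the removal of its kernel, and the proof of Theorem \ref{main2}. Two calculations are deferred to the Appendix.

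\section{Preliminaries}\label{prelim}

We fix a global frame of $TV$ and let pseudodifferential operators, always classical, act on components in this frame. On a Cauchy surface we put $J=(1-\Delta_\ga)^{1/2}$, where $\Delta_\ga$ is the scalar Laplacian. Given a sandwich, we fix a slab $V'=[t_-,t_+]\times\Si$ in the interior of $V$ whose interior contains both faces. The same slab is used for all nearby sandwiches.

\subsection{Defect measures}\label{defect}

We use the following theorem of G\'erard \cite{Ge} and Tartar \cite{Ta}. Suppose that $f_j\rightharpoonup0$ in $L^2(\Si;\mathbb C^k)$. Along a subsequence, there is a nonnegative Hermitian matrix valued measure $M$ on the unit cosphere bundle $S^*\Si$ such that
\[
(Af_j,f_j)_{L^2}\to\int_{S^*\Si}\tr(a\,dM)
\]
for every operator $A$ of order zero with principal symbol $a$. If $B$ has order zero and principal symbol $b$, then $Bf_j$ has defect measure $bMb^*$. Thus $Bf_j\to0$ strongly if and only if the density of $M$ with respect to $\tr M$ has its range in $\ker b$ almost everywhere. In that case, two Hermitian forms which agree on $\ker b$ give the same measure when paired with $M$.

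\subsection{Variations of a hypersurface}

For a symmetric 2-tensor $h$ on spacetime, write $\tilde h=h-\frac12(\tr_gh)g$ and $Gh=\dv_g\tilde h$. The linearization of $\Ric_g-\La g$ at a vacuum metric is
\begin{equation}\label{linE}
\mathcal E h=-\tfrac12Lh+\sym\nabla(Gh),\qquad L=\Box+\text{terms of order zero},
\end{equation}
where $\Box=\nabla^a\nabla_a$. The \emph{Cauchy data} of $h$ on a surface are $u=h$ and $v=\nabla_nh$, including all spacetime components. A superscript $T$ denotes the tangential part.

Vary the metric by $h$ and the embedding by $W=Nn+Y$, with $Y$ tangential. Then $(\ga,K)$ varies by $(\eta,\ka)$, where
\begin{align}
\eta&=u^T+2NK+\cL_Y\ga,\label{eta}\\
\ka&=\tfrac12v^T-\sym D\big(u(n,\cdot)^T\big)+D^2N+\cL_YK+O(u,N).\label{kappa}
\end{align}
Here $O(\cdots)$ is a pointwise linear expression in its arguments with smooth coefficients. Linearizing the Gauss and Codazzi equations gives
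\begin{align}
2\big(K-(\tr K)\ga\big)\cdot\ka&=\dv\dv\eta-\Delta\tr\eta+O(\eta,\mathcal Eh),\label{ham}\\
\dv\ka-d\tr\ka&=O(\eta,D\eta,\mathcal Eh).\label{mom}
\end{align}

Two standard facts will be used. First, the solutions $W$ of $\eta=\ka=0$ with $h=0$ are exactly the restrictions of Killing fields \cite{Mo}, \cite[Section 1]{BCS}. Second, let $\pi=(K^{ij}-(\tr K)\ga^{ij})\,d\mathrm{vol}_\ga$. For two $C^3$ solutions $h,h'$ of $\mathcal Eh=0$, inducing variations $\delta,\delta'$, the number
\begin{equation}\label{Omega}
\Omega(h,h')=\int(\delta\pi\cdot\delta'\ga-\delta'\pi\cdot\delta\ga)
\end{equation}
is independent of the Cauchy surface, and is unchanged when a Lie derivative of $g$ is added to either argument \cite{LW}.

For a unit covector $\xi$ on the surface, let $w^\perp$ be the restriction of a symmetric tensor $w$ to the plane orthogonal to $n$ and $\xi$. On complex symmetric spacetime tensors define the parallel, indefinite Hermitian form
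\[
\langle w,w'\rangle=w^{ab}\,\overline{w'_{ab}}-\tfrac12\tr_gw\;\overline{\tr_gw'} .
\]

\begin{lemma}\label{algebra}
Let $|\xi|=1$. In (b) and (c) assume \eqref{BFc}, and let $\ka$ be a tangential symmetric tensor with $(K-(\tr K)\ga)\cdot\ka=0$.
\begin{itemize}
\item[(a)] If $\tilde w(\ell,\cdot)=0$ for $\ell=n+\xi$ or for $\ell=n-\xi$, then $\langle w,w\rangle=|w^\perp|^2$.
\item[(b)] If $\ka^\perp=0$ and $\ka(\xi,\cdot)=(\tr\ka)\xi$, then $\ka=0$.
\item[(c)] If $\ka$ is real and nonzero, then $|\ka|^2-(\tr\ka)^2>0$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{appA}. We let $P$ be an operator of order zero with principal symbol $w\mapsto w^\perp$. Since $(\sym(\xi\otimes b))^\perp=0$ for every $b$,
\begin{equation}\label{PD}
P\circ\sym D\ \text{has order zero on one-forms.}
\end{equation}

\subsection{High frequency waves}\label{waves}

For a Cauchy surface $\Si'\subset V'$ put $E_k(h,\Si')=\|u\|_{H^{k+1}}+\|v\|_{H^k}$. The usual energy estimate \cite[Appendix III]{CB} is
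\begin{equation}\label{energy}
\|h\|_{H^{k+1}(V')}+E_k(h,\Si')\leq C\big(E_k(h,\Si_0)+\|\Box h\|_{H^k(V')}\big).
\end{equation}
It also holds with $L$ in place of $\Box$. The constant is uniform over $C^\infty$-compact families of metrics and surfaces.

Suppose now that $\cS_j\to\cS$, and that $h_j$ are symmetric tensors on $V'$ which satisfy, with respect to $\cS_j$,
\begin{equation}\label{hf}
\sup_jE_s(h_j,\Si_0)<\infty,\qquad E_{s-1}(h_j,\Si_0)\to0,\qquad\|\Box h_j\|_{H^s(V')}\to0 .
\end{equation}
On each face we pull the Cauchy data back to $\Si$ and form the half waves $w_j^\pm=v_j\pm iJu_j$. By \eqref{energy}, $J^sw_j^\pm\rightharpoonup0$ in $L^2$. Along a subsequence, we obtain signed measures $\mu_i^\pm$ on $S^*\Si_i$ with
\[
\int_{\Si_i}\langle AJ^sw_j^\pm,J^sw_j^\pm\rangle\,d\mathrm{vol}\to\int a\,d\mu_i^\pm
\]
for every scalar operator $A$ of order zero. For a function $\varphi$ on $\cN$ set
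\[
\cI_i(\varphi)=\int_{S^*\Si_i}\varphi(n-\xi)\,d\mu_i^++\int_{S^*\Si_i}\varphi(n+\xi)\,d\mu_i^- .
\]
The following form of the transport of defect measures is proved in Appendix \ref{appB}.

\begin{lemma}\label{transport}
If $\varphi$ is smooth and homogeneous of degree $2s+1$, then $\cI_0(\varphi)=\cI_1(\varphi)$.
\end{lemma}

\section{Reflected light rays}\label{rays}

We write $T=r_0\circ r_1$, and let $r(x,\xi)=(x,-\xi)$. The Hamiltonian vector field of a function $F$ on $T^*\Si$ is $X_F=\partial_\xi F\cdot\partial_x-\partial_xF\cdot\partial_\xi$. All maps below are homogeneous, and all error terms are uniform on $|\xi|=1$.

\subsection{General properties}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] Having an escape function is an open condition on sandwiches.
\item[(b)] If a smooth function $\Theta$, homogeneous of degree one, satisfies $\Theta\circ T^m>\Theta$ for some $m\geq1$, then there is an escape function.
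\item[(c)] If there is an escape function, then there is one for which the set
\[
Z_H=\{(x,\xi)\in S^*\Si_1:\ H(n+\xi)=H(n-\xi)=0\}
\]
has nonempty interior.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Identify $\cN$ with $T^*\Si\setminus0$ through $\iota_0$. Then $r_0=r$, and $r_1$ depends continuously on the sandwich, because null geodesics cross the faces transversally. The strict inequality need only be checked on the compact set $|\xi|=1$.

(b) The function $\Theta'=\sum_{k=0}^{m-1}\Theta\circ T^k$ satisfies $\Theta'\circ T>\Theta'$. Take $H=\Theta'\circ r_0$.

(c) Let $b=H\circ r_1-H\circ r_0>0$ and $H'=H-H\circ r_1$. Then $H'\circ r_1-H'\circ r_0=b+b\circ r_0>0$, so $H'$ is an escape function. It is odd in $\xi$ on $S^*\Si_1$, and hence vanishes at some pair $(x,\pm\xi)$. Multiply it by a cutoff, homogeneous of degree zero, which vanishes near this pair and equals one outside a small neighborhood of it. The change in $H'$ is as small as we like in $C^0$, so the strict inequality persists.
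\end{proof}

\begin{lemma}\label{move}
Let $\iota^\ep$ be a smooth family of spacelike embeddings with $\partial_\ep\iota^\ep|_{\ep=0}=qn$. Let $\Psi_\ep$ send the covector which represents a null geodesic on $\iota^0$ to the one which represents it on $\iota^\ep$. Then
\[
\Psi_\ep=\mathrm{id}+\ep X_{q|\xi|}+O(\ep^2),\qquad r\Psi_\ep r=\Psi_\ep^{-1}+O(\ep^2).
\]
\end{lemma}

\begin{proof}
In Gaussian coordinates $(t,x)$, the geodesic has covector $\xi-|\xi|dt$. It meets the new surface at $t=\ep q(x)+O(\ep^2)$, and by then $(x,\xi)$ has moved by $\ep qX_{|\xi|}+O(\ep^2)$. Restricting the covector to the new surface adds $-\ep|\xi|dq+O(\ep^2)$. The two first order terms add up to $\ep X_{q|\xi|}$. Finally, $r$ preserves $q|\xi|$ and reverses the symplectic form, so it reverses $X_{q|\xi|}$.
\end{proof}

\subsection{Disjoint faces in de Sitter space}

\begin{proposition}\label{resonance}
Let $\theta=t_1-t_0=p\pi/m$, with $p,m$ coprime positive integers. There is a real homogeneous polynomial $f$ of degree $m$ on $\R^4$ such that, for all small $\ep>0$, the de Sitter sandwich with faces
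\[
t=t_0-\ep f(x),\qquad t=t_1+(-1)^p\ep f(x),\qquad x\in S^3,
\]
has an escape function.
\end{proposition}

\begin{proof}
Null geodesics, viewed as unparametrized curves in $T^*V$, are conformally invariant, and so are the reflections. We may therefore use the metric $-dt^2+g_{S^3}$. Identify $\cN$ with $T^*S^3\setminus0$ at $t=t_0$, and let $\Phi^t$ be the flow of $X_{|\xi|}$. Put $f_0=-f$ and $f_1=(-1)^pf$. Let $\Psi_0,\Psi_1$ be the maps of Lemma \ref{move} for the two faces. Since $r\Phi^tr=\Phi^{-t}$,
\[
T=(\Psi_0^{-1}r\Psi_0)(\Phi^{-\theta}\Psi_1^{-1}r\Psi_1\Phi^\theta)=\Psi_0^{-2}\Phi^\theta\Psi_1^2\Phi^\theta+O(\ep^2).
\]
As $\Phi^{2m\theta}=\mathrm{id}$, we obtain $T^m=\mathrm{id}+\ep X_F+O(\ep^2)$, where
\[
F=2|\xi|\sum_{k=1}^m\Big(f_1\big(c((2k-1)\theta)\big)-f_0\big(c(2k\theta)\big)\Big),\qquad c(t)=x\cos t+y\sin t,\quad y=\frac{\xi}{|\xi|}.
\]

Let $\zeta=x-iy\in\mathbb C^4$, so that $\zeta\cdot\zeta=0$ and $c(t)=\frac12(\zeta e^{it}+\bar\zeta e^{-it})$. The trigonometric polynomial $f(c(t))$ has frequencies $m,m-2,\dots,-m$, and its top coefficient is $2^{-m}f(\zeta)$. The sum over $k$ kills every frequency which is not a multiple of $m$. Frequency zero occurs only if $m$ is even. Then $p$ is odd, so $f_1=f_0$ and its two contributions cancel. At the frequencies $\pm m$ the contributions of $f_1$ and $-f_0$ are equal, because $e^{im\theta}=(-1)^p$. Hence
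\[
F=2^{3-m}m\re Q,\qquad Q=|\xi|f(\zeta).
\]

We next compute $X_{\re Q}(\im Q)$. Complete $e_1=y$ to an orthonormal basis $e_1,e_2,e_3$ of $T_xS^3$. Denote by $\mathsf h_a$ and $\mathsf v_a$ the horizontal and vertical derivatives along $e_a$. Then
\[
\mathsf h_1Q=im|\xi|f(\zeta),\quad\mathsf v_1Q=f(\zeta),\qquad
\mathsf h_aQ=|\xi|\,df_\zeta(e_a),\quad\mathsf v_aQ=-i\,df_\zeta(e_a)\quad(a=2,3).
\]
Therefore
\begin{equation}\label{bracket}
X_{\re Q}(\im Q)=\sum_{a=1}^3\im\big(\overline{\mathsf v_aQ}\;\mathsf h_aQ\big)
=|\xi|\Big(m|f(\zeta)|^2+|df_\zeta(e_2)|^2+|df_\zeta(e_3)|^2\Big).
\end{equation}
The complex tangent space at $\zeta$ of the cone $\{\zeta\cdot\zeta=0\}$ is spanned by $\zeta,e_2,e_3$, and $df_\zeta(\zeta)=mf(\zeta)$. So \eqref{bracket} is positive everywhere if $f$ vanishes transversally on the smooth quadric $\{\zeta\cdot\zeta=0\}\subset\mathbb{CP}^3$. By Bertini's theorem this holds on a nonempty Zariski open set of complex forms of degree $m$, and such a set contains real forms. For such an $f$ and small $\ep>0$, the function $\Theta=\im Q$ satisfies $\Theta\circ T^m>\Theta$. Now apply Lemma \ref{basic}(b).
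\end{proof}

\subsection{Crossing faces}

\begin{proposition}\label{cross}
Let $\Si_0\cong S^3$ be a spacelike Cauchy surface, with Gaussian time $t$. There is a function $q$ such that the faces $t=0$ and $t=\ep q(x)$ have an escape function for all small $\ep>0$.
\end{proposition}

\begin{proof}
Let $f$ be a Morse function on $\Si_0$ whose only critical points are a positive maximum and a negative minimum. Put $q=\sinh(Af)$ with $A>0$, and $\Theta=-\xi(\nabla f)$. By Lemma \ref{move}, $T=\mathrm{id}+2\ep X_{q|\xi|}+O(\ep^2)$. On $|\xi|=1$,
\[
X_{q|\xi|}\Theta=-\sinh(Af)\,D^2f(\xi,\xi)+A\cosh(Af)\,|\nabla f|^2 .
\]
On a neighborhood of the critical points, independent of $A$, the first term is positive. Outside it, $|\nabla f|$ has a positive lower bound, and the second term dominates once $A$ is large. Apply Lemma \ref{basic}(b) with $m=1$.
\end{proof}

\subsection{Spacetimes without Killing fields}

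\begin{lemma}\label{noKilling}
The metric $g_{dS}$ on $V$ is a $C^\infty$ limit of vacuum metrics without nonzero Killing fields. Moreover, for every $\La$ there are vacuum data on $S^3$ which satisfy \eqref{BFc} and whose development has no nonzero Killing field.
\end{lemma}

\begin{proof}
Let $\ga$ have constant scalar curvature $2\La-6c^2$, with $c\neq0$, and no nonzero conformal Killing field. Then $(\ga,c\ga)$ satisfies \eqref{VCE} and \eqref{BFc}. By \eqref{eta}, a Killing field of the development restricts to a solution of $2cN\ga+\cL_Y\ga=0$. So $Y=0$ and $N=0$, and the field vanishes.

To find such $\ga$ we use \cite[Theorem 2.1]{BCS}: for each $k\geq5$, a 3-metric has arbitrarily $C^k$-small smooth perturbations, supported in a given ball, with no nonzero local conformal Killing field near the center. Such a metric has no nonzero global conformal Killing field either.

Apply this to the round metric of a de Sitter slice with $t\neq0$, making the same perturbation in the antipodal ball. The linearization of $f\mapsto R_{e^{2f}\ga}$ at the round metric is $-4\Delta-2R_\ga$. Its kernel consists of the linear functions, so it is invertible on even functions. By the implicit function theorem, a small even conformal factor restores the original constant scalar curvature. Cauchy stability on the compact slab $V$ gives the first statement.

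For the second, take a metric of negative scalar curvature on $S^3$ \cite{Au} and perturb it in the same way. Pass to a conformal metric of constant negative scalar curvature, and rescale until $R_\ga<2\La$.
\end{proof}

\section{Perturbation of sandwiches}\label{pert}

Call a sandwich \emph{admissible} if it has an escape function and both faces satisfy \eqref{BFc}. This is an open condition.

\subsection{Linear estimates}

Let $z=(h,W)$, where $h$ is a real symmetric tensor on $V'$ and $W$ is a vector field along $\Si_1$. Define $\eta_i,\ka_i$ by \eqref{eta} and \eqref{kappa}, using $W$ on $\Si_1$ and the zero field on $\Si_0$. Put
\begin{align*}
\|z\|_k&=\|h\|_{H^{k+1}(V')}+E_k(h,\Si_0)+E_k(h,\Si_1)+\|W\|_{H^{k+2}},\\
\rho(h)&=\|Lh\|_{H^{s+1}(V')}+\|Gh\|_{H^{s+2}(V')},\\
[\eta]&=\|\eta\|_{H^{s+1}}+\|\dv\dv\eta-\Delta\tr\eta\|_{H^s}\ \leq\ C\|\eta\|_{H^{s+2}}.
\end{align*}
We call $z$ a \emph{variation} of $\cS$ if $\|z\|_s+\rho(h)<\infty$ and $h(n,\cdot)=0$ on $\Si_0$. The variations with $\rho(h)=0$ and $\eta_0=\eta_1=0$ form the space $\ker\cS$.

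On $\Si_0$ we have $u^T=\eta_0$, $u(n,\cdot)=0$, $v^T=2\ka_0+O(\eta_0)$ and $Gh=-\tilde v(n,\cdot)+O(\eta_0,D\eta_0)$. The tensors $v^T$ and $\tilde v(n,\cdot)$ determine $v$, because $\tilde v(n,n)=\frac12(v(n,n)+\tr_\ga v^T)$. This controls $E_s(h,\Si_0)$, and then \eqref{energy} gives
\begin{equation}\label{hbound}
\|h\|_{H^{s+1}(V')}+E_s(h,\Si_0)+E_s(h,\Si_1)\leq C\big(\|\eta_0\|_{H^{s+1}}+\|\ka_0\|_{H^s}+\rho(h)\big).
\end{equation}

We will work with variations $z_j$ of sandwiches $\cS_j\to\cS$. Quantities carrying the index $j$ are computed with $\cS_j$ and pulled back to $\Si$. The operators on the faces converge in the operator norms appropriate to their orders. On bounded sequences they may thus be replaced by their limits, up to errors which tend to zero strongly.

\begin{remark}\label{limit}
Suppose that $\|z_j\|_s$ is bounded, $\rho(h_j)\to0$, and $\eta_{i,j}\to0$ in $L^2$ for $i=0,1$. Since $s\geq5$, compact Sobolev embeddings give a subsequence with $h_j\to h$ in $C^3$, $W_j\to W$ in $C^4$, and $\|z_j\|_{s-1}\to\|z\|_{s-1}$. The limit $z=(h,W)$ belongs to $\ker\cS$.
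\end{remark}

The next lemma is where the escape function is used.

\begin{lemma}\label{key}
Let $\cS$ have an escape function $H$. Let $z_j$ be variations of $\cS_j\to\cS$ such that $\|z_j\|_s$ is bounded and
\[
\|z_j\|_{s-1}+\rho(h_j)+\|\eta_{0,j}\|_{H^{s+1}}\to0 .
\]
Assume that every defect measure of $J^{s+1}\eta_{1,j}$ is supported in $Z_H$. Then, on both faces,
\[
\|Pu_j\|_{H^{s+1}}+\|Pv_j\|_{H^s}+\|P\eta_{i,j}\|_{H^{s+1}}\to0 .
\]
\end{lemma}

\begin{proof}
It suffices to prove this along subsequences for which all the defect measures exist. Since $L-\Box$ has order zero and $h_j\to0$ in $H^s(V')$, condition \eqref{hf} holds.

\emph{Step 1: the measures $\mu_i^\pm$ are nonnegative.} By the trace theorem, on each face $Gh_j\to0$ in $H^s$, while $\nabla_nGh_j$ and $\Box h_j$ tend to zero in $H^{s-1}$. Express the second normal derivative of $h$ through $\Box h$ and the Cauchy data. The principal parts of $Gh$ and $\nabla_nGh$ at a unit covector $\xi$ are then
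\[
-\tilde v(n,\cdot)+i\tilde u(\xi,\cdot)\qquad\text{and}\qquad\tilde u(n,\cdot)+i\tilde v(\xi,\cdot).
\]
The lower order terms tend to zero because $\|z_j\|_{s-1}\to0$. Hence $J^{-1}\nabla_nGh\pm iGh$ has principal part $i\,\tilde w^\pm(\xi\mp n,\cdot)$. So the defect measure of $J^sw_j^\pm$ has its range in $\{w:\tilde w(n\mp\xi,\cdot)=0\}$. By Lemma \ref{algebra}(a), $\mu_i^\pm$ is the trace of the defect measure of $PJ^sw_j^\pm$. In particular it is nonnegative.

\emph{Step 2: reflection at the faces.} We have $W_j\to0$ in $H^{s+1}$. So \eqref{eta} and \eqref{PD} give
\begin{equation}\label{Peta}
P\eta_{i,j}-Pu_j\to0\quad\text{in }H^{s+1}.
\end{equation}
Recall that $w^+-w^-=2iJu$. By the hypotheses on $\eta_{i,j}$, the defect measure of $PJ^s(w_j^+-w_j^-)$ vanishes on $S^*\Si_0$ and on $S^*\Si_1\setminus Z_H$. By Step 1, $\mu_0^+=\mu_0^-$, and $\mu_1^+=\mu_1^-$ off $Z_H$. Let $\varphi=H^{2s+1}$. Since $\varphi(n\pm\xi)=0$ on $Z_H$, we get for $i=0,1$
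\[
\cI_i(\varphi)-\cI_i(\varphi\circ r_i)=\int\big(\varphi(n-\xi)-\varphi(n+\xi)\big)\,d(\mu_i^+-\mu_i^-)=0 .
\]

\emph{Step 3: conclusion.} Apply Lemma \ref{transport} to $\varphi$, $\varphi\circ r_0$ and $\varphi\circ r_1$. Together with Step 2, it gives
\[
\cI_i(\varphi\circ r_1-\varphi\circ r_0)=0,\qquad i=0,1 .
\]
The integrand is strictly positive, because $2s+1$ is odd. By Step 1 all four measures vanish, which means that $Pw_j^\pm\to0$ in $H^s$ on both faces. This and \eqref{Peta} prove the lemma.
\end{proof}

\begin{proposition}\label{estimate}
Let $\cS$ be admissible. There are a neighborhood of $\cS$ and a constant $C$ such that every variation of every sandwich in this neighborhood satisfies
\begin{equation}\label{apriori}
\|z\|_s\leq C\big(\rho(h)+[\eta_0]+[\eta_1]+\|z\|_{s-1}\big).
\end{equation}
If $\ker\cS=0$, the same holds without the last term.
\end{proposition}

\begin{proof}
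If \eqref{apriori} fails, there are variations $z_j$ of $\cS_j\to\cS$ with $\|z_j\|_s=1$ for which all terms on the right tend to zero. Lemma \ref{key} applies to them. On each face, $\ka_j$ is bounded in $H^s$ and tends to zero in $H^{s-1}$.

Apply $P$ to \eqref{kappa}. The one-forms $u_j(n,\cdot)^T$ and $dN_j$ tend to zero in $H^s$, so \eqref{PD} and Lemma \ref{key} give $P\ka_j\to0$ in $H^s$. By \eqref{linE}, \eqref{ham} and \eqref{mom}, we also have
\[
\big(K-(\tr K)\ga\big)\cdot\ka_j\to0,\qquad J^{-1}(\dv\ka_j-d\tr\ka_j)\to0\qquad\text{in }H^s .
\]
These three operators form a system of order zero whose principal symbol is injective, by Lemma \ref{algebra}(b). The elliptic estimate yields $\ka_j\to0$ in $H^s$ on both faces.

By \eqref{hbound}, the part of $\|z_j\|_s$ which involves $h_j$ tends to zero. On $\Si_1$, equation \eqref{kappa} now gives $D^2N_j\to0$ in $H^s$, and \eqref{eta} gives $\cL_{Y_j}\ga\to0$ in $H^{s+1}$. Since $W_j\to0$ in $H^{s+1}$, Korn's inequality shows that $W_j\to0$ in $H^{s+2}$. This contradicts $\|z_j\|_s=1$.

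If the last statement fails, there are $z_j$ with $\|z_j\|_s=1$ and $\rho(h_j)+[\eta_{0,j}]+[\eta_{1,j}]\to0$. By \eqref{apriori}, $\|z_j\|_{s-1}$ stays away from zero. Remark \ref{limit} then produces a nonzero element of $\ker\cS$.
\end{proof}

\subsection{Removing the kernel by moving the faces}

\begin{proposition}\label{kernel}
Under the hypotheses of Theorem \ref{main2}, $\ker\cS_a=0$ for all small $a\neq0$.
\end{proposition}

\begin{proof}
Suppose that $0\neq a_j\to0$ and $z_j\in\ker\cS_{a_j}$ with $\|z_j\|_s=1$. By \eqref{apriori} and Remark \ref{limit}, a subsequence converges to a nonzero $z=(h,W)\in\ker\cS$. Let $\ka_i$ be the tensors belonging to $z$, and let $p_i=\ka_i-(\tr\ka_i)\ga_i$. Since $\eta_i=0$, the variation of $\pi$ under $z$ is $p_i\,d\mathrm{vol}$. Equations \eqref{ham} and \eqref{mom} read
\begin{equation}\label{pconstraints}
p_i\cdot K_i=0,\qquad\dv p_i=0 .
\end{equation}
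We evaluate the conserved quantity $\Omega(h,h_j)$ on each face of $\cS$.

Take Gaussian coordinates $(t,x)$ of $g$ about $\Si_1$. Extend $W$ and $W_j$ so that their components do not depend on $t$. Let $\chi(t)$ and $\chi_j(t)$ be the tangential parts, on the slices of constant $t$, of $h+\cL_Wg$ and $h_j+\cL_{W_j}g$. Then $\chi_j\to\chi$ in $C^3$, $\chi(0)=0$ and $\chi_j(a_j)=0$. Hence $\chi_j(0)/a_j\to-\partial_t\chi(0)$.

A foliation with lapse $\alpha$ and shift $\beta$ satisfies $\partial_t\ga=2\alpha K+\cL_\beta\ga$. Linearizing at $\alpha=1$, $\beta=0$ gives
\[
\partial_t\chi(0)=2\ka_1+2(\delta\alpha)K_1+\cL_{\delta\beta}\ga_1 .
\]
By \eqref{pconstraints}, the last two terms integrate to zero against $p_1$. Therefore
\[
\frac{\Omega(h,h_j)}{a_j}=\int_{\Si_1}p_1\cdot\frac{\chi_j(0)}{a_j}\ \longrightarrow\ -2\int_{\Si_1}p_1\cdot\ka_1 .
\]
About $\Si_0$ the same calculation applies, with zero vector fields and with $\chi_j(-a_j)=0$. It gives the limit $2\int_{\Si_0}p_0\cdot\ka_0$. The two limits are equal, so
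\[
\sum_{i=0,1}\int_{\Si_i}\big(|\ka_i|^2-(\tr\ka_i)^2\big)=0 .
\]
By \eqref{pconstraints} and Lemma \ref{algebra}(c), $\ka_0=\ka_1=0$. Now \eqref{hbound} gives $h=0$. Thus $W$ is the restriction of a Killing field, and $W=0$. This contradicts $z\neq0$.
\end{proof}

\subsection{Proof of Main Theorem 2}

We first express the difference of two nearby sandwiches as an approximate solution of the linear problem.

\begin{lemma}\label{difference}
Let $\cS_*$ be a sandwich. To each pair $\cS,\cS'$ near $\cS_*$ one can associate a smooth variation $z=(h,W)$ of $\cS$ such that, with a uniform constant,
\begin{equation}\label{quadratic}
\rho(h)+\sum_{i=0,1}\Big(\|\ga_i'-\ga_i-\eta_i\|_{H^{s+2}}+\|K_i'-K_i-\ka_i\|_{H^s}\Big)\leq C\|z\|_s^{3/2}.
\end{equation}
Moreover $\|z\|_s\to0$ as $\cS,\cS'\to\cS_*$, and if $z=0$ then $\cS$ and $\cS'$ are isometric.
\end{lemma}

\begin{proof}
Choose a slab $V''$ in the interior of $V$ whose interior contains $V'$. Solve the wave map equation for $\psi:(V'',g')\to(V,g)$, with Cauchy data $\psi\circ\iota_0'=\iota_0$ and $d\psi(n')=n$. When $\cS=\cS'=\cS_*$, the solution is the inclusion. By Cauchy stability for semilinear wave equations, $\psi$ exists on $V''$ for $\cS,\cS'$ near $\cS_*$, and it converges smoothly to the inclusion as $\cS,\cS'\to\cS_*$. In particular it is an embedding whose image contains $V'$. Define $z$ by
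\[
(\psi^{-1})^*g'=g+h\ \text{ on }V',\qquad\psi\circ\iota_1'=\exp^g_{\iota_1}W .
\]
The Cauchy data of $\psi$ imply $h(n,\cdot)=0$ on $\Si_0$. The last two assertions follow from the construction.

The metric $g+h$ satisfies \eqref{EVE} and the wave gauge condition
\[
(g+h)^{ab}\big(\Gamma^c_{ab}[g+h]-\Gamma^c_{ab}[g]\big)=0 .
\]
The linearizations of these equations are $\mathcal Eh=0$ and $Gh=0$. The forms $(\ga_i',K_i')$ are those induced by $g+h$ through $\iota_0$ and $\exp^g_{\iota_1}W$. Write $|z|_{C^k}=\|h\|_{C^k}+\|W\|_{C^k}$. By Taylor's formula and \eqref{linE}, the left side of \eqref{quadratic} is at most $C|z|^2_{C^{s+4}}$. Sobolev embedding of $H^{s+7}$ and interpolation between $L^2$ and $H^{4s+28}$ give
\[
|z|_{C^{s+4}}\leq C\|z\|_s^{3/4}\,|z|_{C^{4s+28}}^{1/4}.
\]
The last factor is bounded for $\cS,\cS'$ near $\cS_*$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main2}.}
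For small $a\neq0$, the sandwich $\cS_*=\cS_a$ is admissible, and $\ker\cS_*=0$ by Proposition \ref{kernel}. Let $\cU$ be an open neighborhood of $\cS_*$, consisting of admissible sandwiches, on which Lemma \ref{difference} holds and \eqref{apriori} holds without its last term. Then every sandwich in $\cU$ has zero kernel. For $\cS,\cS'\in\cU$ we get
\[
\|z\|_s\leq C\big([\ga_0'-\ga_0]+[\ga_1'-\ga_1]\big)+C\|z\|_s^{3/2}.
\]
After shrinking $\cU$ the last term can be absorbed, so
\begin{equation}\label{lipschitz}
\|z\|_s\leq C\big([\ga_0'-\ga_0]+[\ga_1'-\ga_1]\big).
\end{equation}
This proves (i). It also proves (ii), by \eqref{quadratic} and the bound $\|\ka_i\|_{H^s}\leq C\|z\|_s$.

Suppose that (iii) fails. Then the closure of the set of induced pairs has nonempty interior, and this interior contains the pair $(\ga_0,\ga_1)$ of some $\cS\in\cU$. Take an escape function $H$ for $\cS$ as in Lemma \ref{basic}(c). Choose a small ball in $\Si_1$, and a function $\phi$ on it with $d\phi\neq0$ and $\pm d\phi/|d\phi|\in Z_H$. Choose also a nonzero smooth trace free symmetric tensor $e$, supported in the ball, with $e(\nabla\phi,\cdot)=0$. Put
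\[
b_j=j^{-s-1}\cos(j\phi)\,e .
\]
Then $\tr b_j=0$ and $\dv b_j=j^{-s-1}\cos(j\phi)\dv e$, so $[b_j]$ is bounded. The defect measure of $J^{s+1}b_j$ is supported on the covectors $\pm d\phi/|d\phi|$, and hence in $Z_H$. At these covectors $e^\perp=e$, so
\begin{equation}\label{nonzero}
\liminf_j\|Pb_j\|_{H^{s+1}}>0 .
\end{equation}

By the choice of $\cS$, there are positive numbers $\ep_j\to0$ and sandwiches $\cS_j'\in\cU$ whose induced pairs are within $\ep_j/j$ of $(\ga_0,\ga_1+\ep_jb_j)$ in $H^{s+2}$. Let $\ep_jz_j$ be the variation associated with $\cS,\cS_j'$. By \eqref{lipschitz}, $\|z_j\|_s$ is bounded. By \eqref{quadratic},
\[
\rho(h_j)+\|\eta_{0,j}\|_{H^{s+2}}+\|\eta_{1,j}-b_j\|_{H^{s+2}}\leq C(\ep_j^{1/2}+j^{-1})\to0 .
\]
Since $b_j\to0$ in $L^2$ and $\ker\cS=0$, Remark \ref{limit} gives $\|z_j\|_{s-1}\to0$. Lemma \ref{key} now yields $P\eta_{1,j}\to0$ in $H^{s+1}$, which contradicts \eqref{nonzero}. \hfill$\Box$

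\section{Appendix}

\subsection{Algebra on a face}\label{appA}

We prove Lemma \ref{algebra}.

(a) Let $\underline\ell=2n-\ell$, and let $e_2,e_3$ be an orthonormal basis of the plane orthogonal to $n$ and $\xi$. Then $g(\ell,\underline\ell)=-2$. The hypothesis says that $w(\ell,\cdot)=\frac12(\tr_gw)\,g(\ell,\cdot)$. Thus $w(\ell,\ell)=w(\ell,e_a)=0$ and $w(\ell,\underline\ell)=-\tr_gw$. Expanding in this null frame,
\[
w^{ab}\overline{w_{ab}}=|w^\perp|^2+\tfrac12|w(\ell,\underline\ell)|^2=|w^\perp|^2+\tfrac12|\tr_gw|^2 .
\]

(b) The two equations give $\ka=c\,\xi\otimes\xi$, and then $c\,(K(\xi,\xi)-\tr K)=0$. By \eqref{BFc}, $|K(\xi,\xi)|\leq|K|<|\tr K|$. So $c=0$.

(c) The DeWitt form $|\ka|^2-(\tr\ka)^2$ is positive on trace free tensors and negative on $\ga$, so it has Lorentzian signature. By \eqref{BFc}, $K$ is timelike for this form. A nonzero tensor orthogonal to $K$ is therefore spacelike. \hfill$\Box$

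\subsection{Transport between two Cauchy surfaces}\label{appB}

We prove Lemma \ref{transport}. The faces may cross, so we compare each of them with $\Si_-=\{t=t_-\}$. Passing to a further subsequence, define $\cI_-$ on $\Si_-$ in the same way as $\cI_i$. We will show that $\cI_i(\varphi)=\cI_-(\varphi)$.

By \cite[Theorem 1.2]{BS}, there is a smooth function $t'$ on the interior of $V$, with timelike gradient and increasing to the future, whose zero set is $\Si_i$. On the region between $\Si_-$ and $\Si_i$ put $\tau=(t-t_-)/(t-t_--t')$. Then $d\tau$ is a nontrivial nonnegative combination of $dt$ and $dt'$, so it is timelike. Following the normal curves of the level sets, we write
\[
g=-\alpha^2d\tau^2+\ga_\tau,\qquad\alpha>0,\quad0\leq\tau\leq1 .
\]
Compose $\tau$ with diffeomorphisms which tend to the identity, fix $\Si_-$, and carry the face of $\cS_j$ to $\Si_i$. This gives the same form for $g_j$, with smoothly converging coefficients. We transfer $\varphi$ to the null geodesics of $g_j$ through their covectors on $\Si_-$. All constructions below are made for each $j$, with uniform bounds and converging symbols, and we omit the index.

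Let $U=(u,v)$ be the Cauchy data of $h$ on the level sets. Then
\[
\cP U:=\big(\nabla_\tau u-\alpha v,\ \nabla_\tau v-\nabla^k(\alpha\nabla_ku)+\alpha(\tr K)v\big)=(0,-\alpha\Box h).
\]
Here the spacetime connection acts on the tensor indices of $u,v$, and $D$ acts on the index $k$. Define
\[
\omega(U,U')=\int\big(\langle v,u'\rangle-\langle u,v'\rangle\big)\,d\mathrm{vol}_{\ga_\tau}.
\]
Since $\langle\cdot,\cdot\rangle$ is parallel, integration by parts gives, for arbitrary smooth $U,U'$,
\begin{equation}\label{flux}
\frac{d}{d\tau}\omega(U,U')=\omega(\cP U,U')+\omega(U,\cP U').
\end{equation}
In the variables $w=(w^+,w^-)$, with $w^\pm=v\pm iJu$, we have
\[
\cP=\partial_\tau-\begin{pmatrix}i\alpha J&0\\0&-i\alpha J\end{pmatrix}-B(\tau),
\]
where $B$ has order zero. Up to a form of order $-2$,
\begin{equation}\label{principal}
\omega(U,U')=\frac i2\int\big(\langle w^+,J^{-1}w'^+\rangle-\langle w^-,J^{-1}w'^-\rangle\big)\,d\mathrm{vol}_{\ga_\tau}.
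\end{equation}

Let $A^\pm(\tau)$ be scalar operators of order $2s+1$ with principal symbols
\[
a^+=\varphi(|\xi|n-\xi),\qquad a^-=-\varphi(|\xi|n+\xi).
\]
Because $\varphi$ is a function on null geodesics, Lemma \ref{move} gives $(\partial_\tau\mp X_{\alpha|\xi|})a^\pm=0$. As the symbols are scalar, the diagonal blocks of $[\cP,\mathrm{diag}(A^+,A^-)]$ have order $2s$. The off-diagonal blocks have order $2s+1$. Adding off-diagonal operators of order $2s$, with principal symbols $c^{+-}$ and $c^{-+}$, changes the principal symbols of these blocks by $-2i\alpha|\xi|c^{+-}$ and $2i\alpha|\xi|c^{-+}$. Since $\alpha>0$, we can choose them to cancel both blocks. We obtain an operator $\cA$ with principal symbol $\mathrm{diag}(a^+,a^-)$ such that $[\cP,\cA]$ has order $2s$.

Apply \eqref{flux} to $\cA U$ and $U$. As $\omega$ has order $-1$ in the variables $w$,
\[
\Big|\,\omega(\cA U,U)\big|_{\tau=0}^{\tau=1}\Big|\leq C\sup_\tau\|w\|_{H^s}\Big(\sup_\tau\|w\|_{H^{s-1}}+\|\Box h\|_{H^s(V')}\Big).
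\]
This extends from smooth $h$ to our regularity by approximating the Cauchy data and the source and using \eqref{energy}. By \eqref{hf} and \eqref{energy}, the right side tends to zero as $j\to\infty$. By \eqref{principal}, $\omega(\cA U,U)$ tends to $\frac i2\cI_i(\varphi)$ at $\tau=1$, and to $\frac i2\cI_-(\varphi)$ at $\tau=0$. Hence $\cI_0(\varphi)=\cI_-(\varphi)=\cI_1(\varphi)$. \hfill$\Box$

\end{document}
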